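# The leading Lyapunov vector sets the net information flow direction in mutually coupled expanding chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Liang, Manshour and Paluš inferred from simulations that the net information flow between two mutually coupled chaotic oscillators points away from the one with the larger maximum Lyapunov exponent. We replace this empirical rule by a formula. It is proved for smooth expanding maps of any dimension with a dominated leading Lyapunov direction, under two non-degeneracy conditions. With fine bins and long lags, the net conditional mutual information equals the mean logarithmic ratio of the two measured components of the leading Lyapunov vector, plus a difference of marginal entropies. For generic weak coupling of strength $\alpha$, this proves the rule when one oscillator is uniformly more chaotic, with a net flow of at least $\log(1/|\alpha|)-O(1)$. The conclusion holds even if the sender has the smaller Kolmogorov–Sinai entropy. We also prove that the rule is false in general. It fails at finite symmetric coupling, and at unit lag it fails for arbitrarily weak symmetric coupling.

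## I. Introduction

Coupled oscillators are the standard setting for studying how the parts of a complex system influence one another. With one-way coupling, the equations tell us which part sends information. With mutual coupling, both parts send and receive, and only the balance has a direction. This leads to the question: *which property of the dynamics fixes the sign and the size of that balance?*

A common measure of directed influence is the conditional mutual information (CMI) of Paluš et al. [1], a lagged form of transfer entropy [2]. Ghosh et al. [3] computed it for pairs of Rössler, Lorenz and Chen oscillators. In every pair, the net flow left the oscillator with the larger maximum Lyapunov exponent in isolation. They proposed this as a general rule, and suggested that the choice of lag is in principle immaterial. Their evidence is numerical and gives no expression for the flow. A later version of that work, which we cite from memory, also relates the rule to a projected Kolmogorov–Sinai entropy.

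Several other studies connect information with instability. Farmer [4] described the linear loss of information with lag. Kaneko [5] studied Lyapunov vectors and information flow in coupled map lattices, and Baptista et al. [6] bounded the symmetric mutual information rate by Lyapunov exponents. Tani [7] studied the net transfer entropy between unequal Brownian particles. We know of no proof of the rule of Ref. [3], and of no formula for the net CMI in terms of Lyapunov vectors.

One step of our proof shows that an exact but partial observation is eventually forgotten. Wormell [8] named this property conditional mixing and proved it for a class of baker's maps. We obtain an averaged version for expanding maps by adapting Tsujii's transversality method [9]. Lemma 1 is an analogue of the regularity of stationary measures for random matrix products [10].

Our main finding is that *the net flow leaves the oscillator on which the leading Lyapunov vector of the coupled system is concentrated*. The isolated exponents matter because they control this concentration at weak coupling. The results concern exact probabilities for expanding maps. They do not cover the dissipative flows simulated in Ref. [3].

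Sections II A and II B define the index and state the formula, which is proved in Sec. II C. Section II D treats weak coupling. Sections II E–G treat the three kinds of non-identical pairs considered in Ref. [3] and contain the counterexamples. Section III concludes.

## II. Results and discussion

### A. Conditional mutual information

Oscillator $i$ has state $\mathbf x_i\in\mathbb T^{d_i}$, where $\mathbb T=\mathbb R/\mathbb Z$. Its first coordinate $y_i$ is the measured variable. The joint state $x=(\mathbf x_1,\mathbf x_2)\in\mathbb T^d$ evolves by $x^{n+1}=F(x^n)$. The map $F$ is $C^\infty$ and expanding, meaning that $|DF^n a|\gtrsim\theta^{-n}|a|$ for all vectors $a$.

Logarithms are natural, and $\langle\cdot\rangle$ is the stationary mean. The constants $c>0$ and $\theta\in(0,1)$, and those implied by $\lesssim$ and $O(\cdot)$, may change from line to line. They never depend on the lag or on the number of bins.

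We use the following standard facts [11, 12].

- There is a unique invariant probability measure $\mu=\rho\,dx$. Its density is smooth and positive, and varies continuously with $F$ in the uniform norm. The preimages of any point are dense.
- If $\int g\,d\mu=0$, then
$$\Big|\int\varphi\,(g\circ F^n)\,dx\Big|\lesssim\theta^n\|\varphi\|_{C^1}\|g\|_\infty. \tag{1}$$
- Given $x^0=z$, the past is a Markov chain, with law $P_z$. It follows the inverse branch $\psi_b$ of $F^n$ with probability $p_b(z)=\rho(\psi_bz)|\det D\psi_b(z)|/\rho(z)$. Moreover, $|\nabla\log p_b|\lesssim1$ uniformly in $n$ and $b$.
- The $n$-step average of a continuous function deviates from its mean by a fixed amount with probability $O(e^{-cn})$.

Divide each coordinate circle into $Q\ge2$ equal bins. Let $X_i$ be the bin of $\mathbf x_i$ at time $0$, and let $Y_i$ be the bin of $y_i$ at time $\tau$. For $j\ne i$, define
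$$C_{j\to i}(\tau)=I(X_j;Y_i\mid X_i),\qquad \Delta(\tau)=C_{2\to1}(\tau)-C_{1\to2}(\tau).$$
This is Eq. (7) of Ref. [3], with the state vectors in place of their delay reconstructions. By the chain rule,
$$C_{j\to i}=H(Y_i)-I(Y_i;X_i)-H(Y_i\mid X_1,X_2). \tag{2}$$

We need two continuity estimates for entropy.

- **(E1)** If two laws on $Q$ symbols are at total variation distance $t$, their entropies differ by at most $t\log Q+2\sqrt t$. This follows from Fano's inequality [13].
- **(E2)** If two uniformly bounded densities $p,q$ are supported in a fixed bounded interval, their differential entropies differ by $O(\|p-q\|_1^{1/2})$. This holds because $t\log t$ is locally $\tfrac12$-Hölder.

Let $h_i$ be the differential entropy of $y_i$. Then (E2) gives
$$H(Y_i)=\log Q+h_i+O(Q^{-1/2}). \tag{3}$$

### B. Leading Lyapunov vector

Our first hypothesis is that one direction expands faster than all others.

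**(A1)** The two largest singular values of $DF^n(x)$ satisfy $\sigma_2/\sigma_1\lesssim\theta^n$, uniformly in $x$.

By the theorem of Bochi and Gourmelon [14], this is equivalent to a dominated splitting. Write $\hat x^n=(x^n,x^{n-1},\dots)$ for a state together with its past. There are then a unit vector $v(\hat x)$ and a unit covector $w(x)$, both continuous up to sign, with $|w\cdot v|$ bounded below. The line of $v$ and the kernel of $w$ are invariant. With $\Lambda_n=|DF^n v(\hat x^0)|$,
$$DF^n(x^0)=\pm\Lambda_n\left[\frac{v(\hat x^n)\,w(x^0)^{T}}{w(x^0)\cdot v(\hat x^0)}+O(\theta^n)\right]. \tag{4}$$
Such splittings persist, and vary continuously, under small perturbations.

The vector $v$ is the leading Lyapunov vector. We write $v_i$ for its component along $y_i$. By stationarity, $\langle\log\Lambda_n\rangle=n\lambda$, where $\lambda$ is the maximum Lyapunov exponent of the coupled system. The chain rule, Eq. (4) and expansion give
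$$\|D^2F^n\|\lesssim\sum_{k<n}\frac{\Lambda_n}{\Lambda_k}\Lambda_k^2\lesssim\|DF^n\|^2. \tag{5}$$

The two non-degeneracy conditions are as follows.

**(A2)** At some point $z$, the vectors $v$ belonging to the different pasts of $z$ span $\mathbb R^d$.

**(A3$_j$)** Some coordinate unit vector $e$ of oscillator $j$ satisfies $\mu(|w\cdot e|<\delta)\lesssim\delta^c$.

The last condition says that a perturbation of oscillator $j$ usually excites the leading mode.

Let $S(\omega)$ be the differential entropy of $\omega\cdot U$, where $U$ is uniform on $[0,1]^d$. Define
$$\kappa=\langle S(w)-\log|w\cdot v|\rangle,\qquad J=\Big\langle\log\Big|\frac{v_2}{v_1}\Big|\Big\rangle+h_1-h_2. \tag{6}$$

**Theorem 1.** *Assume (A1) and (A2), and fix $\eta\in(0,1)$. Let $1\le\tau\le(1-\eta)\lambda^{-1}\log Q$. If (A3$_j$) holds, then*
$$C_{j\to i}(\tau)=\log Q-\lambda\tau-\kappa+h_i-\langle\log|v_i|\rangle+O(e^{-c\tau}\log Q). \tag{7}$$
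*Without (A3$_j$), Eq. (7) holds as an upper bound on $C_{j\to i}$. Consequently, under (A3$_1$) and (A3$_2$),*
$$\Delta(\tau)=J+O(e^{-c\tau}\log Q). \tag{8}$$
*Under (A3$_2$) alone, Eq. (8) holds as a lower bound on $\Delta$.*

The two CMI curves therefore decay along parallel lines, and $J$ is the gap between them. The range of lags cannot be extended past $\lambda^{-1}\log Q+O(1)$, where the main term of Eq. (7) becomes negative.

We call a lag in this range *long* if $\tau\ge(2/c)\log\log Q$. The error is then $O(1/\log Q)$. All but a vanishing fraction of the lags in the range are long, and any average over long lags obeys the same law.

Equiprobable bins give the same $J$. They become equal bins when each coordinate is replaced by its distribution function. This change preserves the hypotheses and sets $h_i$ to zero. Up to a common factor, it multiplies $v_i$ by the density of $y_i$, whose mean logarithm is $-h_i$.

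### C. Proof of the net flow formula

We evaluate the last two terms of Eq. (2), assuming (A1) and (A2) throughout. Bounded values of $\tau$ are absorbed in the constants.

**Lemma 1.** *For all $z$ and all unit vectors $\xi$, $P_z(|\xi\cdot v|<\delta)\lesssim\delta^c$.*

*Proof.* The set of points where the vectors $v$ fail to span is closed and contains all preimages of its points. Preimages are dense, so (A2) forces this set to be empty.

By compactness and continuity, there are $\gamma>0$ and $N$ with the following property. For each $z$ and each unit $\xi$, some choice of the first $N$ steps of the past forces $|\xi\cdot v|\ge\gamma$, whatever the remaining steps are. This choice has probability at least some $p>0$.

Reveal the past in blocks of $N$ steps. At $x^{-kN}$, apply the property to the direction of $\xi_k=DF^{kN}(x^{-kN})^T\xi$. Each block succeeds with conditional probability at least $p$. Success in block $k$ gives
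$$|\xi\cdot v(\hat x^0)|=\frac{|\xi_k\cdot v(\hat x^{-kN})|}{|DF^{kN}v(\hat x^{-kN})|}\ge\gamma L^{-kN},$$
for a constant $L>1$. Hence $P_z(|\xi\cdot v|<\gamma L^{-kN})\le(1-p)^k$. ∎

In particular, $\log|v_i|$ has finite moments of all orders. The next lemma requires no smoothness of the two functions involved.

**Lemma 2.** *Assume (A3$_j$), with coordinate vector $e$. Let $a,g$ be measurable with $|a|,|g|\le1$. Suppose that $a$ is constant along $e$ and that $\int g\,d\mu=0$. Then*
$$\Big|\int a\,(g\circ F^\tau)\,d\mu\Big|\lesssim e^{-c\tau}.$$

*Proof.* Let $n=\lfloor\varepsilon\tau\rfloor$, with $\varepsilon>0$ to be chosen. Using the inverse branches of $F^n$, put
$$G=g\circ F^{\tau-n},\qquad f=\rho\sum_bp_b\,(a\circ\psi_b).$$
The integral equals $\int fG\,dx$. The function $a\circ\psi_b$ is constant along the vector field $V_b=(DF^ne)\circ\psi_b$. By Eq. (5), $\|V_b\|_{C^1}\lesssim L^n$ for some $L\ge2$.

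Put $\ell=L^{-2n}$ and $\phi_z(x)=\ell^{-d/2}\phi((x-z)/\ell)$. Here $\phi$ is real, smooth and supported in the unit ball, with $\|\phi\|_2=1$. Then
$$\int fG\,dx=\int_{\mathbb T^d}(\phi_zf,\phi_zG)_{L^2(\mathbb R^d)}\,dz.$$
Both factors have norm $O(1)$. We estimate the inner product by Plancherel's theorem.

*Low frequencies.* For $|\xi|\le\ell^{-2}$, Eq. (1) bounds the Fourier transform of $\phi_zG$ by $O(\theta^{\tau-n}\ell^{-d/2-2})$. These frequencies contribute $O(\theta^{\tau-n}\ell^{-2d-2})$.

*High frequencies.* Write $\phi_zf=\sum_bp_b(z)f_b$, where
$$f_b=\phi_z\,\rho\,\frac{p_b}{p_b(z)}\,(a\circ\psi_b),\qquad\|f_b\|_2\lesssim1.$$
In the sense of distributions,
$$V_b(z)\cdot\nabla f_b=\operatorname{div}(V_bf_b)-\operatorname{div}\big((V_b-V_b(z))f_b\big).$$
In the first term no derivative falls on $a\circ\psi_b$, so its $L^2$ norm is $O(L^n/\ell)$. Also $\|(V_b-V_b(z))f_b\|_2\lesssim L^n\ell$.

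Let $E_b=\{\xi:|V_b(z)\cdot\xi|<|\xi|\}$. Taking Fourier transforms shows that $\hat f_b$ has norm $O(L^n\ell)=O(L^{-n})$ on $\{|\xi|>\ell^{-2}\}\setminus E_b$. For the remaining parts, the Cauchy–Schwarz inequality in $b$ gives
$$\Big\|\sum_bp_b(z)1_{E_b}\hat f_b\Big\|_2^2\lesssim q(z):=\sup_{|\xi|=1}P_z\big(|\xi\cdot DF^n(x^{-n})e|<1\big).$$
By Eq. (4) and $\Lambda_n\gtrsim\theta^{-n}$, the last event implies $|\xi\cdot v(\hat x^0)|\,|w(x^{-n})\cdot e|\lesssim\theta^n$. One of these two factors is then $O(\theta^{n/2})$. Lemma 1 therefore gives
$$q(z)\lesssim e^{-cn}+P_z\big(|w(x^{-n})\cdot e|\lesssim\theta^{n/2}\big).$$
By stationarity and (A3$_j$), $\int q\,d\mu\lesssim e^{-cn}$.

Altogether, the integral is $O(\theta^{\tau-n}L^{(4d+4)n}+e^{-cn})$. A small $\varepsilon$ completes the proof. ∎

**Lemma 3.** *Under (A3$_j$), $I(Y_i;X_i)\lesssim e^{-c\tau}\log Q$ for $i\ne j$.*

*Proof.* Let $t=t(x^0)\in\mathbb T$ be $y_i(\tau)$ transformed by its distribution function, so that $t$ is uniform. We show that
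$$|\langle\Phi(\mathbf x_i,t)\rangle|\lesssim e^{-c\tau} \tag{9}$$
for all smooth $\Phi$ with $|\Phi|\le1$ and $\int\Phi\,dt=0$. This places the law of $(\mathbf x_i,t)$ within $O(e^{-c\tau})$, in total variation, of the product of its marginals. The same then holds for $(X_i,Y_i)$. The lemma follows from (E1) and Jensen's inequality.

Cut the $t$-circle into $K$ equal arcs $I_k$. Write $\Phi=\bar\Phi+\partial_t\Psi$, where $\bar\Phi$ is the average over each arc and $|\Psi|\le2/K$. Since $\Phi$ has zero mean in $t$,
$$\bar\Phi=\sum_ka_k(\mathbf x_i)\big(1_{I_k}(t)-K^{-1}\big),\qquad|a_k|\le1.$$
Lemma 2 gives $|\langle\bar\Phi\rangle|\lesssim Ke^{-c_0\tau}$ for some $c_0>0$.

Let $M(x)$ be the Hilbert–Schmidt norm of $DF^\tau(x)$, and put $s=\partial_et/M$. By Eq. (5),
$$|\nabla(1/M)|\lesssim1,\qquad|\partial_es|\lesssim M.$$
By Eq. (4), Lemma 1 and (A3$_j$), $\mu(|s|\le2\delta)\lesssim(\delta+\theta^\tau)^c$.

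Take a smooth $\chi$ with values in $[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Since $\mathbf x_i$ is constant along $e$, integration by parts gives
$$\Big|\int\chi(s/\delta)\,\partial_t\Psi\,\rho\,dx\Big|=\Big|\int\Psi\,\partial_e\frac{\chi(s/\delta)\rho}{sM}\,dx\Big|\lesssim\frac1{K\delta^2}.$$
The part with weight $1-\chi$ is at most $2\mu(|s|\le2\delta)$. Taking $K=\lceil e^{c_0\tau/2}\rceil$ and $\delta=K^{-1/3}$ proves Eq. (9). ∎

**Lemma 4.** *For $\tau$ in the range of Theorem 1,*
$$H(Y_i\mid X_1,X_2)=\lambda\tau+\kappa+\langle\log|v_i|\rangle+O(e^{-c\tau}\log Q).$$

*Proof.* For a small fixed $\varepsilon>0$, call an orbit good if
$$\Lambda_\tau\le e^{(1+\eta/2)\lambda\tau}\quad\text{and}\quad|v_i(\hat x^\tau)|\ge e^{-\varepsilon\tau}.$$
Up to a bounded error, $\log\Lambda_\tau$ is the Birkhoff sum of the continuous function $\log|DF(x)^Tw(Fx)|$. The large deviation bound and Lemma 1 show that bad orbits have probability $O(e^{-c\tau})$.

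Fix a good orbit, and let $A=\nabla y_i(\tau)$ at its initial point. By Eq. (4), $|A|\gtrsim e^{c\tau}$ and
$$\log|A|=\log\frac{\Lambda_\tau|v_i(\hat x^\tau)|}{|w(x^0)\cdot v(\hat x^0)|}+O(e^{-c\tau}),\qquad\frac A{|A|}=\pm w(x^0)+O(e^{-c\tau}). \tag{10}$$

Parametrize the cell containing $x^0$ by $U\in[0,1]^d$. The conditional density of $U$ is $1+O(1/Q)$. Since $Q\ge e^{(1+\eta)\lambda\tau}$, we have $\Lambda_\tau/Q\le e^{-\eta\lambda\tau/2}$. The bound $|\nabla(1/M)|\lesssim1$ then gives $M\lesssim\Lambda_\tau$ on the whole cell. By Eq. (5), the lifted variable $Z=Qy_i(\tau)$ satisfies
$$Z=b+A\cdot U+O(\Lambda_\tau^2/Q)\quad\text{in }C^1,$$
for a constant $b$. The error is $O(e^{-c\tau}|A|)$. The range of $Z$ is shorter than $Q-1$, so $Y_i$ and $\lfloor Z\rfloor$ determine each other.

Choose $k$ with $|A_k|\ge|A|/\sqrt d$, and fix all coordinates of $U$ except $U_k$. A one-dimensional change of variables shows that the law of $Z$ is within $O(e^{-c\tau})$, in total variation, of that of $b+A\cdot U$ with $U$ uniform. By (E1), this replacement changes the entropy of $\lfloor Z\rfloor$ by $O(e^{-c\tau}\log Q)$.

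The same conditioning applies to the density of $\omega\cdot U$ for a unit vector $\omega$. It shows that this density is at most $\sqrt d$, has variation at most $2\sqrt d$, and is Lipschitz in $\omega$ in the $L^1$ norm. Averaging it over a grid of mesh $1/|A|$ thus changes it by $O(1/|A|)$ in $L^1$. By (E2), the even function $S$ is $\tfrac12$-Hölder on the unit sphere, and
$$H(\lfloor b+A\cdot U\rfloor)=\log|A|+S(A/|A|)+O(|A|^{-1/2}).$$

Insert Eq. (10) and average over orbits. Bad orbits contribute $O(e^{-c\tau}\log Q)$ to each side. Indeed, the entropy is at most $\log Q$, $|\log\Lambda_\tau|\lesssim\tau\lesssim\log Q$, and $\log|v_i|$ is square integrable. ∎

*Proof of Theorem 1.* Insert Eq. (3) and Lemma 4 into Eq. (2). The term $I(Y_i;X_i)$ is always nonnegative, which gives the upper bound. Under (A3$_j$), Lemma 3 bounds this term and gives Eq. (7). Subtracting the two directions gives the statements about $\Delta$. ∎

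### D. Weakly coupled oscillators

Consider smooth expanding maps $f_1,f_2$ with smooth periodic couplings $g_1,g_2$:
$$F_\alpha(x)=\big(f_1(\mathbf x_1)+\alpha g_1(x),\ f_2(\mathbf x_2)+\alpha g_2(x)\big). \tag{11}$$
We assume that oscillator 2 is uniformly more chaotic, in the following sense.

**(W)** $\|Df_1^n(\mathbf x_1)\|\lesssim\theta^n\|Df_2^n(\mathbf x_2)\|$ for all $\mathbf x_1,\mathbf x_2,n$. If $d_2>1$, then $f_2$ itself satisfies (A1) and (A2), and one component of its covector $w$ never vanishes.

For linear circle maps and their small perturbations, (W) says just that the isolated exponents satisfy $\lambda_2>\lambda_1$.

Let $u$ be the leading Lyapunov vector of $f_2$, and define $u^{-k}$ by $Df_2^ku^{-k}=u$. Along a past of the uncoupled system, put
$$r=\sum_{k\ge1}Df_1^{k-1}(\mathbf x_1^{-k+1})\,\frac{\partial g_1}{\partial\mathbf x_2}(x^{-k})\,u^{-k}. \tag{12}$$
The series converges geometrically by (W). Our condition on the coupling is the following.

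**(G)** At some point, the vectors $(r,u)$ belonging to its different pasts span $\mathbb R^d$.

**Theorem 2.** *Assume (W). Then (G) holds for a $C^\infty$-open and dense set of $g_1$. For such $g_1$, any $g_2$ and all small $\alpha\ne0$,*
$$\Delta(\tau)\ge J(\alpha)-O(1/\log Q)$$
*at all long lags. As $\alpha\to0$,*
$$J(\alpha)=\log\frac1{|\alpha|}+\Big\langle\log\Big|\frac{u_y}{r_y}\Big|\Big\rangle+h_1-h_2+o(1). \tag{13}$$
*Here the subscript $y$ denotes the first component, and the mean and the entropies refer to $\alpha=0$. In particular, for each small $\alpha\neq0$ and all large $Q$, the net flow at long lags leaves the more chaotic oscillator.*

*Proof.* The map $F_0$ satisfies (A1), and one component of its covector $w$ in oscillator 2 never vanishes. Both properties persist. Hence $F_\alpha$ satisfies (A1) and (A3$_2$).

Let $R=\operatorname{diag}(\alpha I_{d_1},I_{d_2})$. As $\alpha\to0$,
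$$B_\alpha=R^{-1}DF_\alpha R\longrightarrow B_0=\begin{pmatrix}Df_1&\partial g_1/\partial\mathbf x_2\\0&Df_2\end{pmatrix}$$
uniformly. By (W), the products of $B_0$ along orbits have a dominated splitting. Its leading line is spanned by $(r,u)$, and its complement is $\mathbb R^{d_1}\oplus\ker w$, with $w$ the covector of $f_2$.

Identify the pasts for different $\alpha$ by continuing the inverse branches. The leading unit vector $\tilde v_\alpha$ of $B_\alpha$ then converges uniformly, up to sign, to the direction of $(r,u)$. Since $v$ is proportional to $R\tilde v_\alpha$, condition (G) gives (A2) for small $\alpha\ne0$. Theorem 1 now gives the lower bound.

The proof of Lemma 1 applies to $B_\alpha$. Its constants $\gamma,N,p,L$ can be chosen uniformly for small $\alpha$, including $\alpha=0$. The logarithms of the components of $\tilde v_\alpha$ are therefore uniformly integrable. The law of $\pm\tilde v_\alpha$ converges weakly because the invariant densities converge, so the means of these logarithms converge. Since $v_2/v_1=\tilde v_{\alpha,2}/(\alpha\tilde v_{\alpha,1})$, Eq. (13) follows.

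It remains to show that (G) is generic. Choose a non-periodic point of $F_0$ and $d$ distinct pasts of it whose vectors $u$ span $\mathbb R^{d_2}$. Each of these pasts contains a point $z_l$ that occurs once in it and in none of the others.

Take $g_1(x)=\varepsilon\zeta((x-z_l)/\varepsilon)$, where $\zeta$ is a bump function with prescribed derivative at $0$. As $\varepsilon\to0$, dominated convergence in Eq. (12) shows that the $l$-th vector $r$ tends to any prescribed value, while the others tend to zero. The linear map from $g_1$ to these $d$ vectors therefore has dense range, and so is onto. Hence the determinant of the $d$ vectors $(r,u)$ is a nonzero polynomial in finitely many continuous linear functionals of $g_1$. It is nonzero on an open dense set. ∎

The examples below use the *sine coupling*, which adds $(\alpha/2\pi)\sin2\pi(y_j-y_i)$ to the equation for $y_i$ only. This is the torus analogue of the symmetric diffusive coupling in Ref. [3]. Let $e_1$ be the unit vector along $y_1$.

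**Lemma 5.** *Assume (W), $d_2=1$ and sine coupling. Suppose that one oscillator is a linear circle map $y\mapsto my$, and fix a past of the other. If the vectors $Df_1^{k-1}(\mathbf x_1^{-k+1})e_1$ with $|m|^k\ge3$ span $\mathbb R^{d_1}$, then (G) holds.*

*Proof.* Take $u=1$ and put $\beta(x)=\cos2\pi(y_2-y_1)$. The $k$-th term of Eq. (12) is $\beta(x^{-k})$ times a fixed nonzero multiple of $Df_1^{k-1}e_1$. The cosine averages to zero over the $|m|$ preimages, so the variables $\beta(x^{-k})$ are orthogonal martingale differences. Their mean square is $1/2$ whenever $|m|^k\ge3$. Thus $\xi\cdot r$ has positive variance for every $\xi\ne0$, and the vectors $(r,1)$ span. ∎

### E. Oscillators with parameter mismatch

Let $f_i(y)=m_iy$ with integers $2\le m_1<m_2$. For this pair the weak-coupling bound is an equality.

**Proposition 1.** *With sine coupling and small $\alpha\ne0$, all hypotheses of Theorem 1 hold. At long lags, $\Delta(\tau)\to J(\alpha)$ as $Q\to\infty$, and*
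$$J(\alpha)=\log\frac1{|\alpha|}-\Big\langle\log\Big|\sum_{k\ge1}\frac{m_1^{k-1}}{m_2^k}\,\beta(x^{-k})\Big|\Big\rangle+o(1).$$

*Proof.* By Theorem 2 and Lemma 5, only (A3$_1$) remains to be checked. Write $w\propto(\alpha\sigma,1)$. Invariance of $w$ reads
$$\sigma(x)=\frac{\beta+(m_1-\alpha\beta)\sigma(Fx)}{m_2-\alpha\beta+\alpha^2\beta\sigma(Fx)},\qquad\beta=\beta(x).$$
This is a contraction on functions with $|\sigma|\le2$. As $\alpha\to0$, its solution converges uniformly to
$$\sigma_0=\sum_{k\ge0}m_1^km_2^{-k-1}\cos2\pi(m_2^ky_2-m_1^ky_1).$$

As a function of $y_2$, $\sigma_0$ has a Fourier coefficient of modulus $m_1^k/(2m_2^{k+1})$ at frequency $m_2^k$. For a 6-Lipschitz function on a unit interval, that coefficient has modulus at most $2m_2^{-k}$. Fixing a large $k$, we obtain $\gamma\in(0,1)$ with the following property. On every vertical unit segment, $\sigma_0$ is at uniform distance at least $3\gamma$ from every 6-Lipschitz function.

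Invert the recursion as $\sigma(Fx)=\Gamma_x(\sigma(x))$. On bounded sets,
$$\Gamma_x(s)=\frac{m_2s-\beta(x)}{m_1}+O(\alpha)\quad\text{in }C^1.$$
Define $T_0=0$, $T_{n+1}=\Gamma_{x^n}(T_n)$ and $D_n=\sigma(x^n)-T_n$. Say that $x$ *survives to time $n$* if $|D_k|<\gamma$ for all $k\le n$. With $L=m_2/m_1+1$, every point with $|\sigma(x)|<\gamma L^{-n}$ survives to time $n$. It suffices to show that the survivors have exponentially small measure.

Images of vertical lines remain within angle $O(\alpha)$ of the vertical. Call a vertical interval *$n$-standard* if the lifted coordinate $y_2^n$ increases along it by between 1 and 2. Suppose such an interval $I$ contains a survivor to time $n$. Induction on $k\le n$ shows that $|T_k|\le15$ and $|dT_k/dy_2^k|\le6$ on $I$. Indeed, the derivative bound at step $k$ gives the bound on $T_k$ by comparison with the survivor, and then
$$\Big|\frac{dT_{k+1}}{dy_2^{k+1}}\Big|\le\frac23\Big|\frac{dT_k}{dy_2^k}\Big|+2.$$

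By the choice of $\gamma$ and the uniform continuity of $\sigma_0$, for small $\alpha$ we have $|D_n|\ge\gamma$ on a subarc of $F^nI$ whose height is bounded below. Cut $I$ into $(n+N)$-standard intervals, with $N$ large and fixed. By the distortion bound (5), those mapped into this subarc fill a proportion at least $p>0$ of $I$. They contain no survivors.

Starting from a full vertical circle and iterating, the survivors to time $kN$ have length at most $(1-p)^k$. Fubini's theorem gives (A3$_1$). ∎

At finite coupling, the isolated exponents no longer determine the direction. Consider the diffusively coupled maps
$$y_i\mapsto m_iy_i+\alpha(y_j-y_i)\pmod 1, \tag{14}$$
with integers $m_1,m_2,\alpha$. The isolated exponents are $\lambda_i=\log|m_i|$.

**Proposition 2.** *Suppose that the map (14) is expanding, $\alpha\ne0$ and $2\alpha\ne m_1+m_2$. Then Eq. (8) holds with*
$$J=\operatorname{sgn}(m_1+m_2-2\alpha)\,\operatorname{arsinh}\frac{m_2-m_1}{2|\alpha|}. \tag{15}$$

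*Proof.* The invariant measure is Lebesgue measure, so $h_1=h_2=0$. The symmetric matrix of the map has eigenvalues
$$\tfrac12(m_1+m_2)-\alpha\pm\sqrt{\tfrac14(m_2-m_1)^2+\alpha^2},$$
whose moduli differ. The off-diagonal entry of each of its powers is therefore a nonzero integer. Hence $y_i(\tau)$ is uniform given $y_i(0)$, and $I(Y_i;X_i)=0$.

Condition (A2) fails here. However, Lemma 4 uses it only to control small values of $v_i$, which is now a nonzero constant. So Eq. (8) holds. The two eigenvectors have $\log|v_2/v_1|=\pm\operatorname{arsinh}[(m_2-m_1)/(2|\alpha|)]$, and the sign of the trace selects the leading one. ∎

For $(m_1,m_2,\alpha)=(2,3,3)$ the map is expanding and $J=-\operatorname{arsinh}(1/6)<0$, although $\lambda_2>\lambda_1$.

The reversal can be arbitrarily large while the coupling is arbitrarily small relative to the multipliers. Take $(m_1,m_2,\alpha)=(-k,k+1,1)$ with $k\ge2$. Again the map is expanding and $\lambda_2>\lambda_1$, but $J=-\operatorname{arsinh}(k+\tfrac12)$. The self-term $-\alpha y_i$ of the coupling has moved the leading vector onto oscillator 1.

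### F. Oscillators with different functional forms

Let $f_1(y)=2y$ and $f_2(y)=\varphi^{-1}(3\varphi(y))$, where $\varphi$ is a smooth orientation-preserving circle diffeomorphism. Then $\lambda_1=\log2<\lambda_2=\log3$, and $f_2$ has invariant density $\varphi'$. Choose this density so concentrated that
$$-\int\varphi'\log\varphi'\,dy<-\tfrac12\log10.$$

**Proposition 3.** *Use sine coupling and equiprobable bins. For every small $\alpha\ne0$ and all sufficiently large $Q$, we have $\Delta(1)<0$, whereas $\Delta(\tau)>0$ at all long lags.*

*Proof.* The second claim follows from Theorem 2 and Lemma 5.

For the first, use the coordinates in which the marginals are uniform. There the gradient of $y_2(1)$ tends uniformly to $(0,3)$ as $\alpha\to0$. The image of a cell thus meets at most five bins of $y_2$, and $H(Y_2\mid X_1,X_2)\le\log5$. Mutual information decreases under binning and is lower semicontinuous. Equation (2) therefore gives
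$$\limsup_{Q\to\infty}\Delta(1)\le I\big(y_2(1);y_2(0)\big)-I\big(y_1(1);y_1(0)\big)+\log5.$$

Return to the original coordinates. For fixed $y_i$, the map $y_j\mapsto y_i(1)$ is two-to-one with derivative $\alpha\beta$. Writing $h$ for differential entropy, we obtain
$$h\big(y_i(1)\mid y_i(0)\big)=h(y_j\mid y_i)+\langle\log|\alpha\beta|\rangle-b_i,\qquad0\le b_i\le\log2.$$
Since $h(y_2\mid y_1)-h(y_1\mid y_2)=h_2-h_1$, it follows that
$$\limsup_{Q\to\infty}\Delta(1)\le2(h_2-h_1)+\log10.$$
As $\alpha\to0$, $h_1\to0$ and $h_2\to-\int\varphi'\log\varphi'\,dy$. The bound is therefore negative for small $\alpha$. ∎

The same pair thus shows opposite net directions at different lags. The restriction to long lags in Theorem 2 cannot simply be dropped.

### G. Oscillators with different dimensions

Let oscillator 1 be the delay map $y_1(n+1)=4y_1(n-1)$, and let oscillator 2 be $y_2\mapsto3y_2$. The state of oscillator 1 is the delay vector $(y_1(n),y_1(n-1))$, so $f_1(a,b)=(4b,a)$.

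Oscillator 1 is hyperchaotic, with two exponents equal to $\log2$. Its Kolmogorov–Sinai entropy is $\log4$, which exceeds the entropy $\log3$ of oscillator 2. Nevertheless (W) holds, because $\|Df_1^n\|\le2^{n+1}$. The vectors $e_1=(1,0)$ and $Df_1e_1=(0,1)$ span the plane, so Lemma 5 applies to the sine coupling.

By Theorem 2, at long lags and for large $Q$, the net flow from oscillator 2 to oscillator 1 is at least $\log(1/|\alpha|)-O(1)$. In this regime the direction follows the maximum exponent, even when the Kolmogorov–Sinai entropies are ordered the other way.

## III. Conclusion

We have asked what fixes the net information flow between mutually coupled chaotic oscillators. For expanding maps satisfying (A1)–(A3), at any coupling strength, fine bins and long lags give
$$C_{2\to1}-C_{1\to2}\longrightarrow\big\langle\log|v_2/v_1|\big\rangle+h_1-h_2 .$$
The reason is that each oscillator's own initial state soon loses its predictive value, while the error of the joint forecast aligns with the leading Lyapunov vector. The oscillator that carries this vector is harder to forecast, and so gains less from knowing its partner.

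Weak coupling concentrates the vector on the uniformly more chaotic oscillator. This proves the rule of Ref. [3] in that regime, for oscillators of any dimensions, and supplies the size of the effect. Propositions 2 and 3 show that the rule is not universal, even for symmetric coupling.

We have not treated dissipative flows, systems without a dominated direction, the truncated delay embedding used in the simulations of Ref. [3], or the Liang–Kleeman index. Whether the formula extends to those flows remains open.
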